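\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\uu}{{\bf u}}
\newcommand{\eps}{\epsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\Id}{{\rm Id}}
\newcommand{\wT}{\widetilde T}
\newcommand{\gr}{\overline\nabla}
\newcommand{\res}{\mathop{\hbox{\vrule height 7pt width .5pt depth 0pt
\vrule height .5pt width 6pt depth 0pt}}\nolimits}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tan}{Tan}

\begin{document}

\title{\textbf{Lorentzian varifolds as limits of nonlinear wave equations:
an elementary proof}}
\author{Claude}
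\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof of a theorem of Bellettini, Novaga and Orlandi on
the equation $\Box\uu+\nabla W(\uu)/\eps^2=0$, for $\uu:\R^{1+n}\to\R^k$ and
$k=1,2$. The theorem says that, under suitable assumptions, the stress-energy
tensors converge as $\eps\to0^+$ to a stationary rectifiable lorentzian varifold
of codimension $k$. The original proof relies on Preiss' theorem and on a
blow-up lemma of Ambrosio and Soner. We dispense with both by testing the
conservation law with one explicit vector field.
\end{abstract}

\section{Introduction}

This paper concerns the hyperbolic Ginzburg--Landau equation
\begin{equation}\label{wave}
\Box\uu+\frac1{\eps^2}\nabla W(\uu)=0,
\qquad \uu:\R\times\R^n\to\R^k,\quad n\ge1,\quad k=1,2.
\end{equation}
Here $\Box=\partial_{tt}-\Delta$, and $W\ge0$ is a double-well function of
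$|\uu|$, the model being $(1-|\uu|^2)^2/4$. For small $\eps>0$, the walls
($k=1$) or vortices ($k=2$) of a solution are expected to sweep out a time-like
minimal submanifold of Minkowski space. Neu \cite{Neu} derived this formally for
$k=1$. Jerrard \cite{Je} proved it for $k=1,2$ and well-prepared data, as long
as the submanifold stays smooth.

Bellettini, Novaga and Orlandi \cite{BNO} obtained a conditional result which
allows for singularities: under assumptions (A1)--(A4) below, the limit $\ell$
of the rescaled lagrangians is the weight of a stationary rectifiable lorentzian
varifold of dimension
\[
h:=n+1-k.
\]
The theory of these varifolds is developed further in \cite{BNO2}.

The proof in \cite{BNO} has three ingredients. Rectifiability of $\ell$ is
deduced from the existence of its density, by the deep theorem of Preiss
\cite{Pr}. A blow-up and a lemma on tangent measures \cite[Lemma 3.9]{AS} then
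show that the limit stress-energy tensor has at least $k$ zero eigenvalues.
Finally, a trace computation identifies this tensor with a projection.

We start instead from the trace computation, which shows that the tensor has
rank at least $h$. A single test field then gives, at almost every point, a sum
of two nonnegative terms tending to zero (see \eqref{key}). The first term
forces the rank to equal $h$. The second is the mean square distance from the
image of the tensor, which is a \emph{fixed} $h$-plane, and its decay gives
rectifiability in a few lines. We need no compactness or classification of
blow-ups, and we quote no rectifiability criterion.

In the first part of the paper we carry out this argument
(Proposition~\ref{prop}). The statement of the proposition is known. It is
contained in \cite[Proposition 3.1]{ADHR}, whose proof uses singular integrals
and the Besicovitch--Federer projection theorem. It also follows from the
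arguments of \cite[Section 2]{DDG}, which use tangent measures and a criterion
of Marstrand--Mattila type. Those works do not assume that the density exists;
our observation is that, when it does, a direct computation suffices.

The idea of deriving rectifiability from stationarity goes back to Allard
\cite{Al}; see \cite{AS,Lin,Mo} for generalized varifolds and defect measures.
Our test field is the radial field of the monotonicity formula \cite{Al,Si},
multiplied by a constant matrix which compensates for the tensor not being a
euclidean projection. The passage from flatness to Lipschitz graphs is the
classical cone argument, as in \cite[Section 11]{Si}.

In the second part we recall the setting of \cite{BNO} and prove their result
(Theorem~\ref{main}). We conclude with two remarks on the formulation of (A3).

\subsection{Notation}

Points of $\R^{1+n}$ are denoted by $z=(t,x)$, $\zeta$ or $y$. The product
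$\cdot$, norms, distances, the open balls $B_r(z)$ and $B_r:=B_r(0)$, and the
Hausdorff measure $\HH^h$ are euclidean. The Jacobian matrix of a vector field
$X$ on $\R^{1+n}$ is $\gr X$.

We set $\eta:={\rm diag}(-1,1,\dots,1)$,
$\langle\xi,\xi'\rangle_m:=\xi\cdot\eta\xi'$ and $\nabla_m u:=(-u_t,\nabla u)$.
A subspace is space-like if $\langle\cdot,\cdot\rangle_m$ is positive definite
on it, and time-like if its lorentzian orthogonal complement is space-like. A
$(1,1)$-tensor is space-like if its image is (see Remark~\ref{remspace}).

A set is $h$-rectifiable if, up to an $\HH^h$-null set, it is covered by
countably many Lipschitz images of subsets of $\R^h$. For a positive Radon
measure $\mu$ on $\R^{1+n}$ we put $\mu_{z,r}(E):=r^{-h}\mu(z+rE)$. We use three
textbook facts.
\begin{itemize}
\item[(F1)] \emph{Lebesgue points} \cite[Corollary 2.23]{AFP}. If
$F\in L^1_{\rm loc}(\mu)$, then for $\mu$-almost every $z$ we have
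$\int_{B_r(z)}|F-F(z)|\,d\mu=o(\mu(B_r(z)))$ as $r\to0^+$.
\item[(F2)] \emph{Comparison with $\HH^h$} (\cite[Theorem 2.56]{AFP} and the
Radon--Nikodym theorem). If $\mu$ is concentrated on a Borel set $\Gamma$, and
$0<\limsup_{r\to0^+}r^{-h}\mu(B_r(z))<\infty$ for all $z\in\Gamma$, then
$\mu=f\,\HH^h\res\Gamma$ for some Borel function $f>0$.
\item[(F3)] \emph{Tangent spaces} \cite[Theorem 2.83(i)]{AFP}. If
$\mu=f\,\HH^h\res\Gamma$, with $f>0$ and $\Gamma$ an $h$-rectifiable Borel set,
then for $\HH^h$-almost every $z\in\Gamma$ there is an $h$-plane
$\Tan(\Gamma,z)$, called the tangent space, such that
$\mu_{z,r}\rightharpoonup f(z)\,\HH^h\res\Tan(\Gamma,z)$ as $r\to0^+$.
\end{itemize}

\section{Divergence-free tensors}

The Minkowski metric plays no role in this section.

\begin{Proposition}\label{prop}
Let $h\ge1$, let $\mu$ be a positive Radon measure on $\R^{1+n}$, and let
$P\in L^1_{\rm loc}(\mu)$ be a field of $(n+1)\times(n+1)$ matrices such that
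\begin{equation}\label{stat}
\int\tr(P\,\gr X)\,d\mu=0\qquad\text{for all }X\in C^1_c(\R^{1+n};\R^{1+n}).
\end{equation}
Suppose that for $\mu$-almost every $z$
\begin{equation}\label{hyp}
\rank P(z)\ge h\qquad\text{and}\qquad
\theta(z):=\lim_{r\to0^+}\frac{\mu(B_r(z))}{r^h}\ \text{ exists in }(0,\infty).
\end{equation}
Then $\mu=f\,\HH^h\res\Gamma$, where $f>0$ and $\Gamma\subset\spt(\mu)$ is an
$h$-rectifiable Borel set, and $\im P(z)=\Tan(\Gamma,z)$ for $\HH^h$-almost
every $z\in\Gamma$.
\end{Proposition}

\begin{proof}
Let $\Gamma$ be a Borel set of full $\mu$-measure whose points satisfy
\eqref{hyp} and are Lebesgue points of $P$, in the sense of (F1). Then
$\Gamma\subset\spt(\mu)$, and $\mu=f\,\HH^h\res\Gamma$ with $f>0$ by (F2). For
$z\in\Gamma$ let $S_z:=\im P(z)$, and let $\Pi_z$ be the euclidean orthogonal
projection onto $S_z$.

\smallskip
\emph{Step 1: the test field.}
Fix $z\in\Gamma$ and let $d:=\dim S_z\ge h$. Since $P(z)$ and $\Pi_z$ have the
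same image, there is a matrix $M$ with $P(z)M=\Pi_z$. Define
\[
g(y):=\max\{1-|y|^2,0\},\qquad Y(y):=g(y)^2\,My.
\]
The field $Y$ is $C^1$ and vanishes outside $B_1$. Using \eqref{stat} with
$X(\zeta)=Y((\zeta-z)/r)$, we get, as $r\to0^+$,
\begin{equation}\label{frozen}
\Big|\int\tr\big(P(z)\gr Y\big)\,d\mu_{z,r}\Big|
\le\frac{C(Y)}{r^h}\int_{B_r(z)}|P-P(z)|\,d\mu\longrightarrow0.
\end{equation}
Since $\tr\Pi_z=d$ and $y\cdot\Pi_zy=|y|^2-\dist(y,S_z)^2$, on $B_1$ we have
\begin{equation}\label{identity}
\begin{aligned}
\tr\big(P(z)\gr Y\big)&=d\,g^2-4g\;y\cdot\Pi_zy\\
&=(d-h)\,g^2+4g\dist(y,S_z)^2+\psi(|y|),
\end{aligned}
\end{equation}
where
\[
\psi(s):=h(1-s^2)^2-4s^2(1-s^2)=s^{1-h}\big(s^h(1-s^2)^2\big)'.
\]
The radial term disappears in the limit. Indeed, $\psi(1)=0$, and
$\mu_{z,r}(B_s)\to\theta(z)s^h$ uniformly for $s\in(0,1]$ by \eqref{hyp}, so
that
\[
\int_{B_1}\psi(|y|)\,d\mu_{z,r}=-\int_0^1\psi'(s)\,\mu_{z,r}(B_s)\,ds
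\longrightarrow h\,\theta(z)\int_0^1\psi(s)\,s^{h-1}\,ds=0.
\]
Hence \eqref{frozen} and \eqref{identity} give
\begin{equation}\label{key}
(d-h)\int g^2\,d\mu_{z,r}+4\int g\,\dist(y,S_z)^2\,d\mu_{z,r}\longrightarrow0.
\end{equation}
Both terms are nonnegative, so each tends to zero. As $g\ge3/4$ on $B_{1/2}$ and
$\mu_{z,r}(B_{1/2})\to2^{-h}\theta(z)>0$, we conclude that
\begin{equation}\label{flat}
\dim S_z=h,\qquad
\int_{B_r(z)}\dist(\zeta-z,S_z)^2\,d\mu(\zeta)=o(r^{h+2}).
\end{equation}

\smallskip
\emph{Step 2: rectifiability.}
The set $\Gamma$ is the union, over the integers $j\ge1$, of
\[
\Gamma_j:=\{\zeta\in\Gamma:\ \mu(B_\rho(\zeta))\ge\rho^h/j
\ \text{ for all }0<\rho\le1/j\}.
\]
Fix $z\in\Gamma_j$. For $\zeta\in\Gamma_j$ with $r:=|\zeta-z|\le1/j$, put
$\rho:=\frac12\dist(\zeta-z,S_z)\le r/2$. The ball $B_\rho(\zeta)$ lies in
$B_{2r}(z)$, at distance at least $\rho$ from $z+S_z$. Thus \eqref{flat} gives
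$\rho^{h+2}/j=o(r^{h+2})$, that is,
\[
\dist(\zeta-z,S_z)=o(|\zeta-z|)\qquad\text{as }\zeta\to z\text{ in }\Gamma_j.
\]
Fix a countable dense family of euclidean orthogonal projections of rank $h$,
and pick $\Pi$ in it with $\|\Pi-\Pi_z\|\le1/4$. Then, for some integer $i\ge1$,
\begin{equation}\label{cone}
|\Pi\zeta-\Pi z|\ge\tfrac12|\zeta-z|
\qquad\text{for all }\zeta\in\Gamma_j\cap B_{1/i}(z).
\end{equation}
For each triple $(j,i,\Pi)$, split the set of all $z\in\Gamma_j$ satisfying
\eqref{cone} into countably many pieces of diameter less than $1/i$. On each
piece $\Pi$ is injective, with a $2$-Lipschitz inverse defined on a subset of an
$h$-plane. These pieces cover $\Gamma$, which is therefore $h$-rectifiable.

Finally, (F3) and \eqref{key} show that $g\dist(\cdot,S_z)^2$ has zero integral
over $\Tan(\Gamma,z)$ for $\HH^h$-almost every $z\in\Gamma$. So
$\Tan(\Gamma,z)\subset S_z$, and both spaces have dimension $h$.
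\end{proof}

\section{The limit $\eps\to0^+$}

For solutions $\uu_\eps$ of \eqref{wave}, the rescaled potential, lagrangian and
energy densities are
\[
w_\eps:=c_k(\eps)\frac{W(\uu_\eps)}{\eps^2},\qquad
\ell_\eps:=c_k(\eps)\frac{|\nabla\uu_\eps|^2-|\partial_t\uu_\eps|^2}{2}+w_\eps,
\]
and $e_\eps:=\ell_\eps+c_k(\eps)|\partial_t\uu_\eps|^2$, where
$c_1(\eps):=\eps$ and $c_2(\eps):=1/|\log\eps|$. As in \cite{BNO}, solutions are
understood to conserve the total energy and to obey the local conservation law
\eqref{div} below, and their initial data satisfy
\begin{equation}\label{energy}
\sup_{\eps\in(0,1)}\int_{\R^n}e_\eps(0,x)\,dx\le C<\infty.
\end{equation}

\subsection{Assumptions on the limit measures}

Both $|\ell_\eps|$ and $w_\eps$ are at most $e_\eps$. Along a subsequence,
therefore, $e_\eps$, $\ell_\eps$ and $w_\eps$ converge weakly to Radon measures
$e$, $\ell$ and $w$ on $\R^{1+n}$, with $|\ell|\le e$ and $0\le w\le e$. The
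first two assumptions of \cite{BNO} are
\begin{itemize}
\item[(A1)] $e\ll|\ell|$;
\item[(A2)] $\lim_{r\to0^+}r^{-h}\ell(B_r(z))$ exists in $(0,\infty)$ for
$|\ell|$-almost every $z$.
\end{itemize}
By (F1), the ratio $\ell(B_r(z))/|\ell|(B_r(z))$ tends to
$\frac{d\ell}{d|\ell|}(z)\in\{\pm1\}$ at $|\ell|$-almost every $z$. Hence (A2)
implies $\ell\ge0$.

Since $e((a,b)\times\R^n)\le C(b-a)$, the measure $\ell$ has no atoms. If $h=0$,
that is $n=1$ and $k=2$, then (A2) forces $\ell=0$ and there is nothing to
prove. From now on $h\ge1$.

\subsection{Lorentzian varifolds}

The lorentzian orthogonal projection onto a time-like subspace is the linear map
equal to the identity on that subspace and to zero on its lorentzian orthogonal
complement.

\begin{Definition}\label{defvar}
A pair $(\mu,\delta_P)$ is a \emph{rectifiable lorentzian varifold} of
codimension $k$, carried by the $h$-rectifiable Borel set $\Gamma$, if
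$\mu=f\,\HH^h\res\Gamma$ is a Radon measure with $f>0$ and if, for
$\HH^h$-almost every $z\in\Gamma$, the space $\Tan(\Gamma,z)$ is time-like and
$P(z)$ is the lorentzian orthogonal projection onto it. The varifold is
\emph{stationary} if \eqref{stat} holds.
\end{Definition}

In \cite{BNO} the set $\Gamma$ is taken to be $\spt(\mu)$. This convention is
addressed by the last assertion of Theorem~\ref{main} and by
Remark~\ref{remspt}.

\subsection{The stress-energy tensor}

Let $u^1_\eps,\dots,u^k_\eps$ be the components of $\uu_\eps$, and set
\[
Q_\eps:=c_k(\eps)\sum_{a=1}^k\nabla_mu^a_\eps\otimes\nabla_mu^a_\eps,
\qquad T_\eps:=\ell_\eps\,\eta^{-1}-Q_\eps.
\]
The local conservation law is
\begin{equation}\label{div}
{\rm div}\,T_\eps=c_k(\eps)\sum_{a=1}^k
\Big(\Box u^a_\eps+\frac{\partial_aW(\uu_\eps)}{\eps^2}\Big)\nabla_mu^a_\eps=0,
\end{equation}
with the divergence taken row by row in $\R^{1+n}$. Directly from the
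definitions,
\begin{equation}\label{Qeps}
Q_\eps\text{ is symmetric and positive semidefinite},\qquad
\tr(Q_\eps\eta)=2\ell_\eps-2w_\eps.
\end{equation}
The entries of $T_\eps$ are bounded in modulus by $e_\eps$. By (A1), along a
further subsequence we thus have $T_\eps\rightharpoonup\wT\,\ell$ for a
symmetric matrix field $\wT\in L^1_{\rm loc}(\ell)$. We let
\[
P:=\wT\eta.
\]
This is the matrix, acting on vectors, of the $(1,1)$-tensor obtained by
lowering one index of $\wT$, which is written $\eta\wT$ in \cite{BNO}. The third
assumption is
\begin{itemize}
\item[(A3)] $\Id-P(z)$ is space-like for $\ell$-almost every $z$.
\end{itemize}
In \cite{BNO} this condition is imposed $\HH^h$-almost everywhere on
$\spt(\ell)$. Since $\wT$ is determined only up to $\ell$-null sets, we read
that version as
\begin{itemize}
\item[(A3$'$)] $\Id-P(z)$ is space-like for $\HH^h$-almost every
$z\in\spt(\ell)$, whichever representative of $\wT$ is used.
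\end{itemize}
It implies (A3), because $\ell\ll\HH^h$ by (A2) and (F2).

\subsection{Main result}

\begin{Theorem}[Bellettini--Novaga--Orlandi]\label{main}
Let $\uu_\eps$ be solutions of \eqref{wave} satisfying \eqref{energy}, and
suppose that {\rm(A1)--(A3)} hold.
\begin{itemize}
\item[(i)] If $k=1$ and in addition
\[
{\rm(A4)}\qquad\frac{dw}{d\ell}=\frac12,
\]
then $(\ell,\delta_P)$ is a stationary rectifiable lorentzian varifold of
codimension one.
\item[(ii)] If $k=2$, then $(\ell,\delta_P)$ is a stationary rectifiable
lorentzian varifold of codimension two, and $w=0$.
\end{itemize}
In both cases, if {\rm(A3$'$)} holds, the varifold is carried by $\spt(\ell)$.
\end{Theorem}

The eigenvalue count below is that of \cite{BNO}, used here to bound the rank
from below. In this form it is the analogue of the atomic condition of
\cite{DDG}.

\begin{proof}
Testing \eqref{div} with $\eta X$ and letting $\eps\to0^+$ gives \eqref{stat}
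for $\mu=\ell$.

Let $Q:=\eta^{-1}-\wT$ and $A:=\Id-P=Q\eta$. We have
$Q_\eps\rightharpoonup Q\,\ell$ and $\ell\ge0$. So \eqref{Qeps} shows that,
$\ell$-almost everywhere, $Q$ is symmetric and positive semidefinite and
\begin{equation}\label{trace}
\tr A=2-2\,\frac{dw}{d\ell}\le k.
\end{equation}
The inequality follows from (A4) if $k=1$, and from $w\ge0$ if $k=2$.

Fix a point where these properties hold and where $N:=\im A$ is space-like. Then
$\R^{1+n}=N\oplus N^\perp$, with $N^\perp$ the lorentzian orthogonal complement
of $N$. The bilinear form
$\langle A\xi,\xi'\rangle_m=(Q\eta\xi)\cdot(\eta\xi')$ is symmetric and positive
semidefinite. Hence $A$ vanishes on $N^\perp$, and restricts to a nonnegative
self-adjoint operator on the inner product space
$(N,\langle\cdot,\cdot\rangle_m)$.

It follows that $A$ is diagonalizable, with nonnegative eigenvalues whose sum is
at most $k$. The eigenvalue $1$ therefore has multiplicity at most $k$, which
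means that $\rank P\ge h$. If $\rank P=h$, this multiplicity is $k$ and all
other eigenvalues vanish. In that case $A=\Id$ on $N$, and $P$ is the lorentzian
orthogonal projection onto the time-like space $N^\perp$.

By (A2), Proposition~\ref{prop} now applies to $\ell$ and $P$. It gives
$\ell=f\,\HH^h\res\Gamma$, with $f>0$ and $\Gamma\subset\spt(\ell)$ rectifiable,
and $\im P(z)=\Tan(\Gamma,z)$ for $\HH^h$-almost every $z\in\Gamma$. In
particular $\rank P=h$ almost everywhere. So the tangent space is time-like, and
$P$ is the lorentzian orthogonal projection onto it. Moreover equality holds in
\eqref{trace}, which for $k=2$ says that $w=0$. This proves (i) and (ii).

Finally, assume (A3$'$). The set $Z:=\spt(\ell)\setminus\Gamma$ is $\ell$-null,
so we may take $\wT=0$ on $Z$. There $\Id-P=\Id$ is not space-like. Hence
$\HH^h(Z)=0$, and $\Gamma$ can be replaced by $\spt(\ell)$.
\end{proof}

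\begin{Remark}\label{remspt}
In \cite{BNO} the formula $\ell=f\,\HH^h\res\spt(\ell)$, with $f>0$, is
attributed to (A2) and Preiss' theorem. That theorem gives a rectifiable set of
full measure, but does not control its closure. For instance, take a time-like
$h$-plane $S$ and a dense sequence $(a_i)$ in $\R^{1+n}$. The measure
$\sum_i2^{-i}\,\HH^h\res(a_i+S)$ satisfies (A2) and is the weight of a
stationary rectifiable lorentzian varifold, yet its support is $\R^{1+n}$. This
is why we distinguish (A3) from (A3$'$). Under (A3) alone, neither the argument
of \cite{BNO} nor ours gives information on $\spt(\ell)\setminus\Gamma$.
\end{Remark}

\begin{Remark}\label{remspace}
The wording in \cite{BNO} calls $A$ space-like if $A\xi$ is space-like for all
$\xi\ne0$. Vectors in $\ker A$ have to be exempted, as we have done, since
otherwise $A$ would be invertible and would take time-like values.

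It would not be enough to exclude only time-like vectors from $\im A$. Let
$k=1$, $n\ge2$ and $W(u)=(1-u^2)^2/4$, and consider a wall carrying travelling
ripples (compare \cite{Neu,VV}):
\[
u_\eps=\tanh\Big(\frac1{\sqrt2}\Big(\frac{x^n}\eps-\sin\frac{x^1-t}\eps\Big)\Big).
\]
These are exact solutions of \eqref{wave}. Their total energy is infinite, but
it is locally bounded uniformly in $\eps$, which is all that the proof uses. We
have $\ell_\eps=2w_\eps$. In the limit, $\ell$ is a positive multiple of
$\HH^n\res\{x^n=0\}$, $e=\frac32\ell$, and
\[
Q=\nu\otimes\nu+\tfrac12\,\tau\otimes\tau,\qquad
\nu=(0,\dots,0,1),\quad\tau=(1,1,0,\dots,0).
\]
Thus (A1), (A2) and (A4) hold, and $\im A={\rm span}\{\nu,\tau\}$ contains no
time-like vector. However $A^2\ne A$, so $P$ is not a projection.
\end{Remark}

\end{document}
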